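\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\Exp}{\operatorname{Exp}}
\setlist[enumerate]{label=(\roman*), ref=(\roman*)}

\title[Integral multiples of a point on an elliptic curve]
{Integral multiples of a point on an elliptic curve:
a short proof of Stange's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stange proved that a non-torsion point $P$ on a minimal elliptic curve
$E/\QQ$ has at most one integral multiple $[n]P$ with $n$ beyond a bound
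depending only on $h(E)/\hh(P)$, and that this $n$ is prime. We give a short
proof which uses neither the valuations of division polynomials nor lower
bounds for linear forms in elliptic logarithms. A single division with
remainder gives a gap principle, and Baker's classical bound for integral
points then finishes the proof in a few lines. We also show how to replace
Baker's bound by an elementary argument. The result is somewhat stronger than
the original: every integral multiple of $P$, except possibly the largest and
its negative, has canonical height $O(h(E))$.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a rational point of infinite order on an elliptic curve $E/\QQ$. By
Siegel's theorem, $[n]P$ is integral for only finitely many $n$, and one would
like to know how many such $n$ there are and how large they can be. Their
number was bounded by Silverman \cite{Sil87} and by Hindry and Silverman
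\cite{HS}. As for their size, Ingram \cite{Ingram} showed that on a minimal
curve all but one are bounded in terms of the Tamagawa numbers of $E$. Stange
\cite{Stange} replaced the Tamagawa numbers by a ratio of heights.

To state her result, let $h$ be the absolute logarithmic height, let $j$ and
$\Delta$ be the $j$-invariant and discriminant of the given Weierstrass
equation, and put
\begin{gather*}
  \hh(P) = \frac12 \lim_{k\to\infty} \frac{h(x([2^k]P))}{4^k}, \qquad
  h(E) = \max\{h(j), \log|\Delta|, 1\}, \\
  C_P = h(E)/\hh(P).
\end{gather*}

\begin{theorem}[{Stange \cite[Theorem 1]{Stange}}]
\label{thm:stange}
For suitable absolute constants $C$ and $C'$, the following holds. If $E/\QQ$
is in minimal Weierstrass form and $P \in E(\QQ)$ has infinite order, then
$[n]P$ is integral for at most one integer
\begin{equation}
  \label{eqn:threshold}
  n > \max\{ C\, C_P \log C_P,\ C' \},
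\end{equation}
and such an integer is prime.
\end{theorem}

In particular, the bound is absolute under Lang's conjecture that
$\hh(P) \gg h(E)$. The purpose of this paper is to give a short proof of
Theorem \ref{thm:stange}. We deduce it from the following statement, in which
the equation need not be minimal.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C_0 \ge 1$ with the following property. Let
$E/\QQ$ be given by a Weierstrass equation with integer coefficients, and let
$P \in E(\QQ)$ have infinite order. If $1 \le n < m$, and both $[n]P$ and
$[m]P$ are integral, then
\[
  \hh([n]P) \le C_0\, h(E).
\]
\end{theorem}

\begin{corollary}
\label{cor:main}
Let $E$ and $P$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item \label{item:one} At most one $n > (C_0C_P)^{1/2}$ has $[n]P$ integral.
\item \label{item:prime} If $n$ is composite and $[n]P$ is integral, then
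$n \le C_0C_P$.
\end{enumerate}
\end{corollary}

Thus the logarithm in \eqref{eqn:threshold} is unnecessary. For the uniqueness
assertion the square root of $C_P$ suffices, although we do not obtain
primality in that larger range. The square root bound was proposed in
\cite[Section 1]{Stange}, because of its bearing on the Hall--Lang conjecture,
which predicts that $\hh(Q) \ll h(E)$ for all integral points $Q$. Theorem
\ref{thm:main} gives this inequality on every infinite cyclic subgroup of
$E(\QQ)$, apart from at most one pair $\pm Q$.

The proof in \cite{Stange} first determines the valuations of the division
polynomials for each type of reduction, and deduces an estimate for the
cancellation in the formula for $[n]P$. (That estimate was also obtained by
Mah\'e \cite{Mahe}. The formul{\ae} for the valuations are of independent
interest, and we do not recover them.) It then follows the steps of
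\cite{Ingram}. One bounds $\hh(P)$ from above, concludes that large indices are
prime, and bounds all indices by David's theorem on linear forms in elliptic
logarithms \cite{David}. A gap principle, in which primality supplies the
non-vanishing, leaves finitely many curves, which are treated separately.
Ghadermarzi's explicit results for Mordell curves \cite{Ghadermarzi} follow a
similar plan.

We keep Ingram's idea of setting a gap principle against an upper bound for the
larger index, but we obtain the gap differently. An integral point of large
height is about as close to the identity, in $E(\CC)$, as a rational point of
that height can be. Write $m = qn + r$ with $|r| \le n/2$. The point
$[r]P = [m]P - [q][n]P$ has at most a quarter of the height of $[n]P$, so it is
much farther from the identity than either $[n]P$ or $[m]P$. This forces $q$ to
be exponentially large in $\hh([n]P)$. No information about reduction modulo
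primes is needed, and primality becomes a consequence of uniqueness.

It then suffices to have the very weak bound $\log(m/n) \ll h(E)$, which is
immediate from Baker's 1968 estimate for integral points \cite{Baker}. That
estimate is the only deep result we quote, and it too can be avoided, at the
cost of about two pages of Thue's method.

Sections \ref{sec:prelim} and \ref{sec:notation} recall standard facts and fix
notation. Section \ref{sec:central} compares heights with elliptic logarithms.
Section \ref{sec:integral} proves the gap principle and all the results above.
Section \ref{sec:thue}, which a reader content to quote Baker may omit, gives
the ending by Thue's method.

\section{Preliminaries on division polynomials and heights}
\label{sec:prelim}

Let $E/\QQ$ be given by a Weierstrass equation with integer coefficients, and
let $\Ocal$ be its identity. For $k \ge 1$ there are polynomials
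$\phi_k, \Psi_k^2 \in \ZZ[x]$, with leading terms $x^{k^2}$ and $k^2x^{k^2-1}$
respectively, such that
\begin{equation}
  \label{eqn:mult}
  x([k]Q) = \frac{\phi_k(x(Q))}{\Psi_k^2(x(Q))}
  \qquad \text{whenever } [k]Q \ne \Ocal.
\end{equation}
The roots of $\Psi_k^2$ are the $x$-coordinates of the non-trivial $k$-torsion
points \cite[Exercise 3.7]{AEC}. We recall a familiar consequence.

\begin{lemma}
\label{lemma:divisor}
If $Q \in E(\QQ)$ and $[k]Q$ is integral, then $Q$ is integral.
\end{lemma}

\begin{proof}
The rational number $x(Q)$ is a root of the monic integer polynomial
$\phi_k - x([k]Q)\Psi_k^2$, so it is an integer. The Weierstrass equation is
monic in $y$, so $y(Q)$ is an integer too.
\end{proof}

The canonical height is non-negative, vanishes exactly at the torsion points,
satisfies $\hh([k]Q) = k^2\hh(Q)$, and does not depend on the equation chosen
for $E$ \cite[\S VIII.9]{AEC}. It compares with the naive height as follows.

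\begin{proposition}[{Silverman \cite[Theorem 1.1]{Sil90}}]
\label{prop:heights}
Let $E$ be the elliptic curve $y^2 = x^3+Ax+B$, with $A,B \in \ZZ$. For all
$\Ocal \ne Q \in E(\overline{\QQ})$,
\[
  \left| \hh(Q) - \tfrac12 h(x(Q)) \right|
  \le \tfrac18 h(j) + \tfrac1{12}\log|\Delta| + 2.
\]
\end{proposition}

\section{Notation}
\label{sec:notation}

All implied constants are absolute. From now on, except in the proofs of
Corollary \ref{cor:main} and Theorem \ref{thm:stange}, we work with an equation
\[
  E: y^2 = f(x) = x^3 + Ax + B, \qquad A, B \in \ZZ,
\]
and we put
\[
  M = \max\{|A|, |B|, 3\}, \qquad H = \log M \ge 1, \qquad \rho = (2M)^{-1/2}.
\]

It is enough to prove Theorem \ref{thm:main} for such equations, with $H$ in
place of $h(E)$. Indeed, in the notation of \cite[\S III.1]{AEC}, the map
\[
  (x,y) \mapsto \bigl(36x + 3b_2,\ 108(2y + a_1x + a_3)\bigr)
\]
takes any integral Weierstrass equation to $y^2 = x^3 - 27c_4x - 54c_6$, and
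takes integral points to integral points. Since $c_4^3 = j\Delta$ and
$c_6^2 = (j-1728)\Delta$, the new equation has $H \ll h(E)$, where $h(E)$ is
the height of the original one.

Proposition \ref{prop:heights} will be used only in the form
\begin{equation}
  \label{eqn:heights}
  h(x(Q)) = 2\hh(Q) + O(H).
\end{equation}
Let $\wp$ be the Weierstrass function satisfying $(\wp')^2 = 4f(\wp)$, and let
\[
  \Exp : \CC \to E(\CC), \qquad z \mapsto (\wp(z), \wp'(z)/2),
\]
be the usual surjective homomorphism \cite[Chapter VI]{AEC}.

\section{Central lemma on elliptic logarithms}
\label{sec:central}

The first part of the lemma below is Liouville's inequality. The second says
that integral points essentially attain it. This is the usual starting point of
the elliptic logarithm method; compare \cite{ST} and \cite[Lemma 9]{Ingram}.

\begin{lemma}
\label{lemma:central}
There is an absolute constant $c \ge 1$ such that the following hold for all
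$Q \in E(\QQ)$.
\begin{enumerate}
\item \label{item:lower} If $Q = \Exp(z)$ with $z \ne 0$, then
$\log|z| \ge -\hh(Q) - cH$. (The case $Q = \Ocal$ is allowed.)
\item \label{item:upper} If $Q$ is integral and $\hh(Q) > cH$, then $x(Q)>0$,
and $Q = \Exp(z)$ for some $z \ne 0$ with $\log|z| \le -\hh(Q) + cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z^2\wp(z) = 1 + \sum_{k \ge 2} \kappa_k z^{2k}$. The differential
equation gives $\kappa_2 = -A/5$ and $\kappa_3 = -B/7$, and comparing
coefficients in $\wp'' = 6\wp^2 + 2A$ gives
\[
  \kappa_k = \frac{3}{(2k+1)(k-3)} \sum_{i=2}^{k-2} \kappa_i\kappa_{k-i}
  \qquad (k \ge 4).
\]
By induction, $\kappa_k$ is real and $|\kappa_k| \le M^k$. Therefore
\begin{equation}
  \label{eqn:wp}
  |z^2\wp(z) - 1| \le \sum_{k \ge 2} 2^{-k} = \frac12
  \qquad \text{for } 0 < |z| \le \rho.
\end{equation}

{\bf Part \ref{item:lower}.} If $|z| > \rho$, then $\log|z| \ge -H$ and we are
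done. Otherwise \eqref{eqn:wp} shows that $Q \ne \Ocal$ and
$|z|^{-2} \le 2|x(Q)| \le 2e^{h(x(Q))}$. Now apply \eqref{eqn:heights}.

{\bf Part \ref{item:upper}.} Since $Q$ is integral,
$h(x(Q)) = \log\max\{|x(Q)|,1\}$. For $c$ large enough, \eqref{eqn:heights}
therefore gives $|x(Q)| > 3M$. As $f$ is negative on $(-\infty,-3M]$, we have
$x(Q) > 3M$. On $(0,\rho]$ the function $\wp$ is real and continuous, tends to
$+\infty$ at $0$, and satisfies $\wp(\rho) \le 3M$ by \eqref{eqn:wp}. Hence
$x(Q) = \wp(z)$ for some $z \in (0,\rho]$, and $Q = \Exp(\pm z)$. By
\eqref{eqn:wp}, $z^2 \le 2/x(Q) = 2e^{-h(x(Q))}$. Apply \eqref{eqn:heights}
once more.
\end{proof}

\section{Integral points}
\label{sec:integral}

Let $P \in E(\QQ)$ have infinite order, and let $[n]P$ and $[m]P$ be integral,
where $1 \le n < m$. Put
\[
  \eta = \hh([n]P).
\]
We must show that $\eta \ll H$, so we may assume that $\eta > cH$. By Lemma
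\ref{lemma:central}, we can write $[n]P = \Exp(u)$ and $[m]P = \Exp(v)$, where
\begin{equation}
  \label{eqn:uv}
  -\eta - cH \le \log|u| \le -\eta + cH, \qquad
  \log|v| \le -(m/n)^2\eta + cH.
\end{equation}
The following gap principle takes the place of \cite[Proposition 13]{Ingram}.

\begin{proposition}
\label{prop:gap}
Under these assumptions, $\frac34\eta \le \log(3m/n) + 2cH$.
\end{proposition}

\begin{proof}
Write $m = qn + r$ with $q \ge 1$ and $|r| \le n/2$. Then
\[
  [r]P = \Exp(v - qu), \qquad \hh([r]P) \le \eta/4.
\]
Suppose that $v = qu$. Then $r = 0$, since $P$ has infinite order, and so
$m/n = q \ge 2$. Now $|u| \le |v|$ and \eqref{eqn:uv} give
$-\eta - cH \le -4\eta + cH$, contradicting $\eta > cH$.

Hence $v - qu \ne 0$. By Lemma \ref{lemma:central}\ref{item:lower} and
\eqref{eqn:uv},
\[
  -\eta/4 - cH \le \log|v - qu| \le \log(q+1) - \eta + cH.
\]
Since $q + 1 \le 3m/n$, the result follows.
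\end{proof}

\begin{theorem}[{Baker \cite{Baker}; see also \cite[\S IX.5]{AEC}}]
\label{thm:baker}
Every integral point $(x,y)$ on the elliptic curve $y^2 = x^3+Ax+B$, where $A$
and $B$ are integers of absolute value at most $M$, satisfies
$\max\{|x|,|y|\} < \exp\bigl((10^6M)^{10^6}\bigr)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\eta \ge 1$, Theorem \ref{thm:baker} and \eqref{eqn:heights} give
\[
  (m/n)^2 \le (m/n)^2\eta = \hh([m]P) \le (10^6M)^{10^6} + O(H).
\]
Thus $\log(3m/n) \ll H$, and Proposition \ref{prop:gap} gives $\eta \ll H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Theorem \ref{thm:main} says that the smaller of two positive indices of
integral multiples is at most $(C_0C_P)^{1/2}$, which is part \ref{item:one}.
A composite $n$ has a divisor $k$ with $\sqrt{n} \le k < n$. If $[n]P$ is
integral, then so is $[k]P$, by Lemma \ref{lemma:divisor}. Hence
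$n \le k^2 \le C_0C_P$. (Passing to this divisor is Ingram's device
\cite[Proposition 7]{Ingram}.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stange}]
Take $C = C_0$ and $C' = 3C_0$. Treating the cases $C_P \ge 3$ and $C_P < 3$
separately, we see that \eqref{eqn:threshold} implies
\[
  n > \max\{C_0C_P, 1\} \ge (C_0C_P)^{1/2}.
\]
By Corollary \ref{cor:main}, at most one such $n$ has $[n]P$ integral, and it
is not composite. As it exceeds $1$, it is prime.
\end{proof}

\section{Integral points without Baker's theorem}
\label{sec:thue}

The proofs are now complete. In this section we derive $\eta \ll H$ from
Proposition \ref{prop:gap} a second time, without Theorem \ref{thm:baker}. The
plan is to show that if $\eta/H$ were large, then for $q$ near $m/n$ the
numerator and denominator of $x([qn]P)$ would be too small for its height.

The method is that of Thue \cite{Thue}, in which one very good approximation
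excludes a second; see also \cite{Bombieri}. We apply it to Pad\'e
approximations of multiplication by $q$, in analogy with Beukers's treatment of
powers of rational numbers \cite{Beukers}. The use of two nearly proportional
points also goes back to Vojta \cite{Vojta}. Controlling the denominators of
derivatives by means of the formal group is an idea of Chudnovsky, developed in
\cite{DH}.

We need two elementary facts \cite[\S 1.6 and Lemma 2.9.1]{BG}.
\begin{itemize}
\item (Mahler's inequality.) If $T \in \ZZ[x]$ has leading coefficient $T_0$
and roots $\theta_1,\dots,\theta_k$, counted with multiplicity, then its
coefficients are at most $2^k|T_0|\prod_i e^{h(\theta_i)}$ in absolute value.
\item (Siegel's lemma.) A system of $3L$ homogeneous linear equations in $4L$
unknowns, with integer coefficients bounded by $K \ge 1$, has a non-zero
integer solution bounded by $(4LK)^3$.
\end{itemize}

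Keep the notation of Section \ref{sec:integral}. We may assume that $\eta/H$
exceeds a sufficiently large absolute constant. This time write $m = qn + r$
with $1 \le r \le n$, and put
\begin{gather*}
  N = q^2, \qquad L = \lfloor N/6 \rfloor, \qquad
  \phi = \phi_q, \qquad \psi = \Psi_q^2, \\
  \xi = x([n]P) = \wp(u), \qquad R = [r]P = \Exp(v - qu), \qquad \delta = v/q.
\end{gather*}
Then $R \ne \Ocal$ and $\hh(R) \le \eta$. The number $\xi$ is a positive
integer, and $\log\xi = 2\eta + O(H) \ge \eta$. By Proposition \ref{prop:gap},
\[
  q \ge \tfrac13e^{\eta/2} - 1 \ge \eta \ge 3,
\]
so that $L \ge N/12 > 0$.

We write $U \lesssim V$ to mean $|U| \le e^{O(NH)}V$. Since $\eta \le N$, we
have $e^{O(\eta)} \lesssim 1$. From \eqref{eqn:heights} and \eqref{eqn:uv} we
obtain
\begin{equation}
  \label{eqn:sizes}
  12|\delta| \le |u| \le \rho/2, \qquad \delta \lesssim \xi^{-N/2}, \qquad
  u^{-1} \lesssim 1, \qquad x(R) \lesssim 1.
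\end{equation}
By \eqref{eqn:wp}, the function $\wp$ is holomorphic on the disc
$|z-u| \le |u|/2$, and satisfies there
\begin{equation}
  \label{eqn:disc}
  |\wp(z)| \le 6|u|^{-2} \le 12\xi.
\end{equation}

\begin{lemma}
\label{lemma:shift}
Let $T$ be $\phi$ or $\psi$. The coefficients of $T$ are $\lesssim 1$, and
\[
  T(\wp(z-\delta)) - T(\wp(z)) \lesssim \xi^{N/2}
  \qquad \text{for } |z-u| \le |u|/4.
\]
\end{lemma}

\begin{proof}
Each root of $T$ is $x(Q)$ for a point $Q$ with $[q]Q = \Ocal$ or
$x([q]Q) = 0$. By \eqref{eqn:heights}, $\hh(Q) \le \hh([q]Q) \ll H$, and hence
$h(x(Q)) \ll H$. Mahler's inequality gives the first claim.

By \eqref{eqn:disc}, it follows that $T(\wp(z)) \lesssim \xi^N$ for
$|z-u| \le |u|/2$. As $u^{-1} \lesssim 1$, Cauchy's estimate gives the same
bound for the derivative of $T \circ \wp$ on $|z-u| \le |u|/3$. This disc
contains $z$ and $z-\delta$ when $|z-u| \le |u|/4$, so the second claim follows
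from $\delta \lesssim \xi^{-N/2}$.
\end{proof}

\begin{lemma}
\label{lemma:pade}
There are $a, b \in \ZZ[x]$, of degree less than $2L$ and with coefficients
$\lesssim 1$, such that $b \ne 0$, the quotient $a/b$ is non-constant, and
\[
  \deg(a\psi - b\phi) < N - L.
\]
\end{lemma}

\begin{proof}
We ask that the coefficients of $x^{N-L}, \dots, x^{N+2L-1}$ in
$a\psi - b\phi$ vanish. These are $3L$ equations in $4L$ unknowns, so Siegel's
lemma gives $(a,b) \ne (0,0)$ of the required size. If $b$ were zero, then
$a\psi$ would have degree at least $N-1$. If $a = \lambda b$ with $\lambda$
constant, then $b(\lambda\psi - \phi)$ would have degree at least $N$. Both are
impossible.
\end{proof}

Define meromorphic functions of $z$ by
\[
  \alpha = a \circ \wp, \qquad \beta = b \circ \wp, \qquad
  F(z) = \wp(qz - v), \qquad g = \alpha - \beta F.
\]
All four are holomorphic at $u$, and $F(u) = x(R)$.

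\begin{lemma}
\label{lemma:leading}
We have $g(z) = \gamma(z-u)^\ell + (\text{higher order terms})$, where
$\gamma \ne 0$ and
\begin{enumerate}
\item \label{item:order} $(\ell+1)\eta \ll NH$;
\item \label{item:coeff} $\gamma^{-1} \lesssim 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Part \ref{item:order}.} The polynomial
\[
  W = (a'b - ab')^2 f - Nb\,(a^3 + Aab^2 + Bb^3) \in \ZZ[x]
\]
has coefficients $\lesssim 1$. With $w = \alpha/\beta$, we have
\begin{equation}
  \label{eqn:W}
  \begin{aligned}
  4\,W \circ \wp
  &= (\alpha'\beta - \alpha\beta')^2
     - 4N\beta(\alpha^3 + A\alpha\beta^2 + B\beta^3) \\
  &= \beta^4\bigl((w')^2 - 4Nf(w)\bigr).
  \end{aligned}
\end{equation}
The non-constant solutions of $(w')^2 = 4Nf(w)$ are the functions
$\wp(qz + z_0)$, which have order $2N$ with respect to the period lattice of
$\wp$. Our $w$ is non-constant and has order less than $4L < 2N$. Hence
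$W \ne 0$.

On the other hand, $F$ does solve this differential equation. So the right side
of the first line of \eqref{eqn:W} becomes zero if $\alpha$ is replaced by
$\beta F$. If $g$ vanishes to order at least $k \ge 1$ at $u$, this replacement
changes neither $\alpha$ nor $\alpha'$ modulo $(z-u)^{k-1}$. Therefore
$W \circ \wp$ vanishes to order at least $k-1$ at $u$. Now $\wp'(u) \ne 0$,
because $[n]P$ is not $2$-torsion, and so $(x-\xi)^{k-1}$ divides $W$ in
$\ZZ[x]$. Then $\xi^{k-1}$ divides the lowest non-zero coefficient of $W$,
whence $(k-1)\eta \le (k-1)\log\xi \ll NH$. Thus $g$ has finite order $\ell$ at
$u$. Since $\eta \le N$, part \ref{item:order} follows.

{\bf Part \ref{item:coeff}.} Put $Z = \Exp(z-u)$, so that
\[
  \wp(z) = x([n]P + Z), \qquad F(z) = x(-R + [q]Z).
\]
We expand in the local parameter $t = t(Z) = -x(Z)/y(Z)$. Its expansion at $u$
begins with $z-u$, so $g = \gamma t^\ell + \cdots$. By the construction of the
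formal group \cite[\S\S IV.1--2]{AEC}, we have $t([q]Z) \in t\ZZ[[t]]$, and
there is a series $s \in 1 + t\ZZ[[t]]$ with $x(Z) = s/t^2$ and
$y(Z) = -s/t^3$. For a rational point $S = (x_0,y_0)$, the addition law reads
\begin{align*}
  x(S+Z)
  &= \frac{(x_0x(Z) + A)(x(Z) + x_0) + 2B - 2y_0y(Z)}{(x(Z) - x_0)^2} \\
  &= \frac{(x_0s + At^2)(s + x_0t^2) + 2Bt^4 + 2y_0ts}{(s - x_0t^2)^2}.
\end{align*}
If $d$ is a common denominator of $x_0$ and $y_0$, then $s - x_0t^2$ is a unit
of the ring $\ZZ[[t/d]]$, and so $x(S+Z) \in d^{-1}\ZZ[[t/d]]$. This remains
true when $t$ is replaced by $t([q]Z)$.

Taking $S = [n]P$ and $d = 1$ shows that $\alpha, \beta \in \ZZ[[t]]$. For
$S = -R$, we may take $d$ to be the square of the denominator of $x(R)$, so
that $\log d \ll \eta$ by \eqref{eqn:heights}. Then $F$, and hence $g$, lies in
$d^{-1}\ZZ[[t/d]]$. So $d^{\ell+1}\gamma$ is a non-zero integer, and
$|\gamma|^{-1} \le d^{\ell+1} \lesssim 1$ by part \ref{item:order}.
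\end{proof}

\begin{proof}[Second proof of Theorem \ref{thm:main}]
Since $F(z) = \wp(q(z-\delta))$, formula \eqref{eqn:mult} gives
\begin{equation}
  \label{eqn:F}
  \phi(\wp(z-\delta)) = F(z)\,\psi(\wp(z-\delta)).
\end{equation}
Therefore the function
\[
  G(z) = g(z)\,\psi(\wp(z-\delta))
       = \alpha(z)\,\psi(\wp(z-\delta)) - \beta(z)\,\phi(\wp(z-\delta))
\]
is holomorphic on the disc $|z-u| \le |u|/4$. On this disc, Lemma
\ref{lemma:pade} and \eqref{eqn:disc} give $\alpha, \beta \lesssim \xi^{2L}$
and $(a\psi - b\phi)(\wp(z)) \lesssim \xi^{N-L}$. By Lemma \ref{lemma:shift},
and because $3L \le N/2$,
\[
  G(z) \lesssim \xi^{N-L} + \xi^{2L + N/2} \lesssim \xi^{N-L}.
\]

Put $\xi' = \wp(u-\delta)$. The coefficient of $(z-u)^\ell$ in $G$ is
$\gamma\psi(\xi')$. By Cauchy's estimate, \eqref{eqn:uv} and Lemma
\ref{lemma:leading},
\[
  \psi(\xi') \lesssim |\gamma|^{-1}\,(4/|u|)^{\ell}\,\xi^{N-L}
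  \lesssim \xi^{N-L}.
\]
By \eqref{eqn:F} and \eqref{eqn:sizes}, the same bound holds for
$\phi(\xi') = x(R)\psi(\xi')$. Lemma \ref{lemma:shift}, at $z = u$, then gives
\[
  \phi(\xi) \lesssim \xi^{N-L}, \qquad \psi(\xi) \lesssim \xi^{N-L}.
\]
But $\phi(\xi)$ and $\psi(\xi)$ are integers whose ratio is $x([qn]P)$, and
$\hh([qn]P) = N\eta$. By \eqref{eqn:heights},
\[
  2N\eta \le (N-L)\log\xi + O(NH) = 2(N-L)\eta + O(NH).
\]
Hence $L\eta \ll NH$. Since $L \ge N/12$, we conclude that $\eta \ll H$.
\end{proof}

\end{document}
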